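\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\title{On the classification of alternating $L$-space links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\HFLh}{\widehat{HFL}}
\newcommand{\Godd}{G_{\mathrm{odd}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\begin{abstract}
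We determine which alternating links are $L$-space links, for any number of components. A prime alternating link with $l$ components is an $L$-space link if and only if its reduced alternating diagram has at most $l+1$ black regions, where the coloring is fixed by the handedness of the crossings. We also settle the composite case, and show that the exterior of every non-split alternating $L$-space link fibers over the circle. The classification contains the theorem of Ozsv\'ath and Szab\'o on alternating $L$-space knots, that of Liu and Dawra on $2$-bridge $L$-space links, and Agol's theorem that alternating chainmail links are $L$-space links.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The link Floer complex of Ozsv\'ath and Szab\'o \cite{OSLinks} computes the Heegaard Floer homology of all large surgeries on a link \cite{MO}. This paper concerns the links for which that homology is as small as it can be. Coefficients are taken in $\F=\Z/2\Z$, and $L=L_1\sqcup\dots\sqcup L_l$ denotes a link in $S^3$ with $l$ components.

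\begin{defn}
A rational homology sphere $Y$ is an \textbf{$L$-space} if $\dim\widehat{HF}(Y)=|H_1(Y)|$. A link is an \textbf{$L$-space link} if every integral surgery on it with sufficiently large positive coefficients is an $L$-space.
\end{defn}

Two basic facts about $L$-space knots were proved in \cite{OSLens}. Their knot Floer homology is determined by the Alexander polynomial, and the only alternating ones are the torus knots $T(2,2k+1)$. After Gorsky and N\'emethi \cite{GNAlg} introduced $L$-space links, Liu \cite{Liu} and Dawra \cite{Dawra} asked what becomes of these facts when there are several components. For later work on the first one see \cite{BLZ}, \cite{CZZ} and \cite{HSZ}.

The second fact changes completely. Liu showed that the Borromean rings, certain chain links, and the $2$-bridge links $b(qk-1,-k)$ with $q,k$ positive and odd are $L$-space links. Agol \cite{Agol} then showed that every plane graph gives an alternating $L$-space link, its chainmail link. In the converse direction, Dawra proved Liu's conjecture that there are no other $2$-bridge examples, and arbitrary surgeries on $2$-bridge links have since been studied in \cite{SZ} and \cite{LN}. To our knowledge there has been no classification beyond knots and $2$-bridge links. The arguments in those two cases rest on the fact that the Alexander polynomial has coefficients $0$ and $\pm1$. For $l$ components the known bound is $2^{l-2}$, and Liu observed that it does not cut out the $L$-space links among the alternating ones.

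We give the full classification. It is stated in terms of Tait graphs.

\begin{defn}
Let $G\subset S^2$ be a plane graph, with loops and parallel edges allowed. Replace each vertex by a black disk and each edge by a half-twisted band. All bands have the same handedness, chosen so that two vertices joined by $m$ edges give the right-handed torus link $T(2,m)$. The boundary is an alternating diagram $D(G)$ of a link $L(G)$. We write $n$ for the number of vertices of $G$ and $l$ for the number of components of $L(G)$, and set
\[r(G)=n-l.\]
The \textbf{odd graph} $\Godd$ is the simple graph with the vertices of $G$ in which two vertices are adjacent when an odd number of edges of $G$ join them.
\end{defn}

Every alternating link is of the form $L(G)$, and mirroring a connected diagram replaces $G$ by its dual. The number $n$ is also the number of circles in the all-$A$ state of $D(G)$.

\begin{thm}\label{thm:prime}
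Let $D(G)$ be a reduced alternating diagram of a prime link $L$ with $l$ components. The following are equivalent:
\begin{enumerate}
\item $L$ is an $L$-space link;
\item $G$ has at most $l+1$ vertices, that is, $r(G)\leq 1$;
\item the edges of $\Godd$ form either the empty set, a single edge, or a complete graph $K_4$.
\end{enumerate}
\end{thm}

\begin{exmp}
The graphs for which $\Godd$ has no edges give Agol's chainmail links. The family with one odd edge contains the knots $T(2,2k+1)$ and Liu's $2$-bridge links; for instance, a triangle with edge multiplicities $2,2,1$ gives the Whitehead link. The graph $K_4$ gives the Borromean rings. A cycle with multiplicities $2,2,2,1$ gives an $L$-space link, and a cycle with multiplicities $2,2,2,1,1$ does not.
\end{exmp}

For composite links, Hopf summands play a special role. Call $G$ \textbf{twist-reduced} if each class of parallel edges can be ordered so that consecutive edges bound a bigon face. This can always be arranged by flypes. A \textbf{clasp} is a block of $G$ that consists of exactly two parallel edges.

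\begin{thm}\label{thm:general}
Let $G$ be a twist-reduced plane graph without loops or bridges. Then $L(G)$ is an $L$-space link if and only if, after the edges of all clasps are deleted, every connected component $G_j$ of the remaining graph satisfies $r(G_j)\leq1$.
\end{thm}

Thus two right-handed trefoils joined by a Hopf clasp form an $L$-space link, while $T(2,3)\,\#\,T(2,4)\,\#\,T(2,3)$, with one trefoil on each component, is not one.

Ni \cite{Ni} proved that $L$-space knots are fibered. Agol \cite{Agol} pointed out that the known examples of $L$-space links have fibered exteriors, and proved this for chainmail links. Liu \cite{Liu} had noted it for thin links with two components. Our proof gives it for the whole alternating class.

\begin{cor}\label{cor:fibered}
The exterior of a non-split alternating $L$-space link fibers over the circle.
\end{cor}

That $r(G)\leq 1$ is sufficient follows from the exact triangle induction of \cite{Agol}, run from two more base cases. The main work is to show that it is necessary. We use the fact that being an $L$-space link does not depend on the orientation, whereas the Maslov grading of the top group of link Floer homology does. For an alternating link this grading is the rank of the set of negative edges of $G$. For an $L$-space link it is at most $l-1$, and in the case of equality the top coefficients of the Alexander polynomial are $\pm1$. Every spanning tree of crossings between the components gives an orientation in which equality must hold, and comparing these orientations forces $r(G)\leq1$.

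Section \ref{sec:comb} collects what we need about Tait graphs. Section \ref{sec:alex} factors the top degree part of the multi-variable Alexander polynomial. Section \ref{sec:chain} contains the Floer theoretic restrictions. Theorems \ref{thm:prime} and \ref{thm:general} are proved in Section \ref{sec:proof}. In Section \ref{sec:app} we list the links with two components and prove Corollary \ref{cor:fibered}.

\section{Combinatorial Preliminaries}\label{sec:comb}

The diagram $D(G)$ is reduced exactly when $G$ has no loops or bridges. In that case $L(G)$ is prime exactly when $G$ is $2$-connected \cite{Menasco}. Here two vertices joined by at least two edges count as $2$-connected, so that in a $2$-connected graph any two edges lie on a common circuit. Loops and bridges count as blocks.

Two standard moves preserve $L(G)$ and $n$, and hence $r(G)$. Untwisting the crossing at a loop removes that loop. A flype carries a string of consecutive parallel edges across the part of $G$ that separates it from another edge of the same parallel class, and turns that part over. Flypes preserve the cycle matroid of $G$, and finitely many of them make a loopless graph twist-reduced.

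\begin{lem}\label{lem:odd}
We have $r(G)\geq0$, with equality if and only if $\Godd$ has no edges. We have $r(G)=1$ if and only if the edges of $\Godd$ form a $K_2$ or a $K_4$.
\end{lem}
\begin{proof}
The Laplacian of $G$ over $\F$ has nullity $l$ \cite[Chapter 17]{GR}, so its rank is $r(G)$. It is symmetric, its rows sum to zero, and off the diagonal it is the adjacency matrix of $\Godd$. Such a matrix has rank one exactly when it equals $xx^T$ for a nonzero vector $x$ of even weight. Then $\Godd$ is complete on the support of $x$, and planarity leaves only the weights $2$ and $4$.
\end{proof}

\begin{rem}\label{rem:comp}
Suppose that $G$ is loopless and twist-reduced. Then $D(G)$ is obtained from $D(\Godd)$ by inserting full twists, so the two links have the same components. In particular, each isolated vertex of $\Godd$ determines a component of $L(G)$, and every bigon face at that vertex lies between this component and a different one. When $r(G)=1$ we call the other components \textbf{central}. There is one central component in the $K_2$ case. In the $K_4$ case there are three, and no central component crosses itself.
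\end{rem}

For the rest of this section $G$ is connected. Its edge set $E$ is the set of crossings. An orientation of $L=L(G)$ splits $E$ into positive and negative crossings $E^+$ and $E^-$, of sizes $c_+$ and $c_-$. By our choice of handedness, \emph{a crossing is positive exactly when its oriented smoothing cuts the band}. Let $\rk(E^-)$ be the size of a maximal forest of $G$ contained in $E^-$.

\begin{defn}
The \textbf{component graph} $\Gamma$ has vertices $1,\dots,l$ and edge set $E$. A crossing between $L_i$ and $L_j$ joins $i$ to $j$, so that self-crossings are loops. We write $Z(G),Z(\Gamma)\subset\F^E$ for the cycle spaces, and identify their elements with sets of edges. Such a set is \textbf{even} or \textbf{odd} according to the parity of its number of positive edges.
\end{defn}

\begin{lem}\label{lem:cycles}
\begin{enumerate}
\item[(a)] $Z(G)\subset Z(\Gamma)$, and every element of $Z(G)$ is even.
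\item[(b)] The parity of an element of $Z(\Gamma)$ does not depend on the orientation.
\item[(c)] For every spanning tree $T$ of $\Gamma$ there is an orientation with $T\subset E^-$. For this orientation $\rk(E^-)\geq l-1$.
\end{enumerate}
\end{lem}
\begin{proof}
The boundaries of the white regions span $Z(G)$. Walk around one of them. At each corner we pass from one strand of the crossing to the other, so we trace a closed walk in $\Gamma$. The orientation of $L$ switches between agreeing and disagreeing with our direction exactly at the positive crossings, so we meet an even number of these. This proves (a).

Reversing $L_i$ changes the signs of the edges that join $i$ to other vertices of $\Gamma$. Every element of $Z(\Gamma)$ contains an even number of these edges, which gives (b). For (c), orient the components one at a time along $T$. By (a), $T$ is also a forest in $G$.
\end{proof}

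The next lemma is a standard fact about signed graphs.

\begin{lem}\label{lem:even}
Let $\Lambda$ be a block of $\Gamma$. Every even element of $Z(\Lambda)$ is a sum of even circuits of $\Lambda$.
\end{lem}
\begin{proof}
This is clear if $\Lambda$ has at most one circuit. Otherwise build $\Lambda$ from a circuit by attaching paths with distinct ends. Suppose that the lemma holds for a $2$-connected graph $\Lambda'$, and attach a path $P$ at vertices $x\neq y$. It is enough to show that if some even element of the new cycle space contains $P$, then some even circuit does.

If $\Lambda'$ has no odd circuit, then all elements containing $P$ have the same parity, and we are done. If $\Lambda'$ has an odd circuit $C$, Menger's theorem gives two disjoint paths from $\{x,y\}$ to $C$. Joining them along the two arcs of $C$ gives paths from $x$ to $y$ of both parities. One of these closes up $P$ to an even circuit.
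\end{proof}

Let $\Sigma$ be the surface obtained from $D(G)$ by Seifert's algorithm. It deformation retracts onto the Seifert graph $S$, whose vertices are the Seifert circles and whose edge set is again $E$. Let
\[G'=G/E^-\]
be the graph obtained by contracting all negative edges. It has edge set $E^+$ and $n-\rk(E^-)$ vertices, and it has no loops by Lemma \ref{lem:cycles}(a). We normalize the signature by $\sigma(T(2,3))=-2$. Then
\begin{equation}\label{eq:sig}
\sigma(L)=n-c_+-1
\end{equation}
by \cite{Traczyk}.

\begin{lem}\label{lem:seifert}
\begin{enumerate}
\item[(a)] $b_1(\Sigma)+\sigma(L)=2\rk(E^-)$.
\item[(b)] The edges in a block of $S$ all have the same sign, and the positive blocks of $S$ are precisely the blocks of $G'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W\subset S^2$ be a regular neighborhood of the spanning subgraph of $G$ with edge set $E^-$. The Seifert circles form $\partial W$. The planar surface $W$ has $n-\rk(E^-)$ components and Euler characteristic $n-c_-$, so there are $n+c_--2\rk(E^-)$ circles. Hence $b_1(\Sigma)=c_+-n+1+2\rk(E^-)$, and (a) follows from \eqref{eq:sig}.

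Each circle separates $S^2$, so the crossings of a block of $S$ lie in a single component of $S^2\setminus\partial W$. The negative crossings lie in $W$ and the positive ones lie outside it. The negative crossings cut each component of $W$ into disks, so they connect all of its boundary circles in $S$. Therefore $S/E^-=G/E^-$. Contracting some blocks of a graph leaves the others unchanged, which proves (b).
\end{proof}

\section{The Alexander Polynomial}\label{sec:alex}

Let $\Sigma$ be a connected Seifert surface, let $X$ be $S^3$ cut open along $\Sigma$, and let $\Sigma^+\subset\partial X$ be the positive side. Linking numbers identify $H_1(X)$ with $H^1(\Sigma)$. We write
\[\tau(\Sigma)\in\Z[H^1(\Sigma)]\]
for the Reidemeister torsion of the pair $(X,\Sigma^+)$, as in \cite{FJR}. It is defined up to multiplication by $\pm$ a monomial, and $\doteq$ denotes equality in this sense. For all our surfaces $X$ is a handlebody, and $\tau(\Sigma)$ is the determinant of the abelianized Fox Jacobian of the push-off map $\pi_1(\Sigma)\to\pi_1(X)$. The sum of its coefficients is therefore, up to sign, the determinant of the Seifert matrix.

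The first lemma is the Euler characteristic form of Juh\'asz's formula for Murasugi sums \cite{Juhasz}. We include a proof in order to keep track of the variables.

\begin{lem}\label{lem:mur}
Suppose that $\Sigma$ is a Murasugi sum of $\Sigma_1$ and $\Sigma_2$, and that $\tau(\Sigma_1),\tau(\Sigma_2)\neq0$. Then $\tau(\Sigma)\doteq\tau(\Sigma_1)\tau(\Sigma_2)$, where $H^1(\Sigma)=H^1(\Sigma_1)\oplus H^1(\Sigma_2)$ is the splitting dual to that of $H_1(\Sigma)$.
\end{lem}
\begin{proof}
Write $S^3$ as a union of balls $Y_1,Y_2$ with $\Sigma_j\subset Y_j$. Their common boundary is the union of the summing polygon $P$ and a complementary disk $D_0$. We may assume that the positive side of $P$ faces $Y_2$. Put $X_j=X\cap Y_j$, and consider the triple $\Sigma^+\subset X_2\cup\Sigma^+\subset X$.

By excision, $(X_2\cup\Sigma^+,\Sigma^+)$ has the torsion of $(X_2,\Sigma_2^+)$. Attaching $Y_1$ along $D_0$ does not change the homotopy type, and turns $X_2$ into the complement of $\Sigma_2$. So this torsion is $\tau(\Sigma_2)$.

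Similarly, $(X,X_2\cup\Sigma^+)$ has the torsion of $(X_1,D_0\cup(\Sigma_1\setminus P)^+)$. Attach $Y_2$ to both terms. The first becomes the complement of $\Sigma_1$, and the second deformation retracts onto $\Sigma_1^+$. So this torsion is $\tau(\Sigma_1)$.

A loop in the interior of one ball does not link the cycles in the other, so the coefficients are as stated. The lemma now follows from the multiplicativity of torsion.
\end{proof}

For a connected plane bipartite graph $B$, let $\Sigma_B$ be the orientable surface made of a disk for each vertex and a half-twisted band for each edge, all bands having the same handedness (either one). We identify $H^1(\Sigma_B)$ with $H^1(B)$. A \textbf{$2$-cycle} is a class in $H_1(B)$ carried by two parallel edges. Part (a) below is classical; see \cite{MS}, and see \cite{JKR} for a complete description of $\tau(\Sigma_B)$.

\begin{lem}\label{lem:special}
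\begin{enumerate}
\item[(a)] The sum of the coefficients of $\tau(\Sigma_B)$ is $\pm N(B)$ for an integer $N(B)\geq1$. If $N(B)=1$, then every circuit of $B$ has length two.
\item[(b)] If $\gamma$ is a $2$-cycle, then all classes in $H^1(B)$ that occur in $\tau(\Sigma_B)$ take the same value on $\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
The complement of $\Sigma_B$ deformation retracts onto a graph $\Theta$ that has a vertex on each side of the projection sphere and an edge through each face $F$ of $B$. Let $V_1$ and $V_2$ be the sets of vertices of $B$ whose disks face up and down. Direct each edge $e$ from its end $p(e)\in V_1$ to its end $q(e)\in V_2$. The push-off map $B\to\Theta$ sends $V_1$ and $V_2$ to the two vertices, and sends $e$ to the edge through an adjacent face $F(e)$. This face lies on the same side of every edge, say the left.

Give the edge of $\Theta$ through $F$ the holonomy $x_F$. The ratio $x_F/x_{F'}$ is the class in $H^1(B)$ that sends a cycle to the difference of its winding numbers about $F$ and $F'$. The twisted cochain complex of the mapping cone is
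\[C^0(\Theta)\to C^1(\Theta)\oplus C^0(B)\to C^1(B).\]
Choose any $p_0\in V_1$ and $q_0\in V_2$, and cancel $C^0(\Theta)$ against these two vertices. We find that $\tau(\Sigma_B)$ is the determinant of the linear forms
\begin{equation}\label{eq:forms}
a_{F(e)}-b_{p(e)}+x_{F(e)}\,b_{q(e)},\qquad e\text{ an edge of }B,
\end{equation}
in unknowns $a_F$ and $b_v$, where $b_{p_0}=b_{q_0}=0$.

For (b), take $p_0$ and $q_0$ to be the two vertices of $\gamma$. Replace $x_F$ by $zx_F$ for every face $F$ inside $\gamma$. If $q(e)\neq q_0$, then $F(e)$ is inside $\gamma$ exactly when $q(e)$ is. So the substitution multiplies by $z$ the columns of those vertices of $V_2$ that lie inside $\gamma$, and multiplies the determinant by a power of $z$. On the other hand, it multiplies the monomial $\xi\in H^1(B)$ by $z^{\langle\xi,\gamma\rangle}$, for a suitable orientation of $\gamma$. This proves (b).

For (a), set every $x_F$ equal to $1$. The cokernel of \eqref{eq:forms} is then the quotient of $H^1(B;\Z)$ by the indicator cochains of the sets $\{e:F(e)=F\}$. Evaluating these on the boundaries of the faces gives the Laplacian of the dual graph $B^*$, with each edge directed from left to right. Since $B$ is bipartite, the directions alternate around each face. Hence $B^*$ is Eulerian and strongly connected. By the matrix-tree theorem the order of the cokernel is the number $N(B)\geq1$ of spanning trees of $B^*$ directed toward any given root.

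Every directed path extends to such a tree rooted at its last vertex. So if $N(B)=1$, no two directed paths have the same ends. Then each ear in a directed ear decomposition of $B^*$ is closed, so all blocks of $B^*$ are cycles. The minimal cuts of $B^*$, which are the circuits of $B$, therefore have two edges.
\end{proof}

Return to an oriented link $L=L(G)$ with $G$ connected, and to the surface $\Sigma$ of Section \ref{sec:comb}. Set
\[P_L=\prod_{i=1}^l\bigl(t_i^{1/2}-t_i^{-1/2}\bigr)\,\Delta_L(t_1,\dots,t_l)\quad\text{if }l>1,\qquad P_L=\Delta_L\quad\text{if }l=1,\]
where $\Delta_L$ is the symmetrized Alexander polynomial. The total degree of $t^{\s}$ is $|\s|=s_1+\dots+s_l$. Let $P_L^{\mathrm{top}}$ be the part of $P_L$ of maximal total degree. Let $\rho\colon H^1(\Sigma)\to\Z^l$ be evaluation on the classes $[L_1],\dots,[L_l]\in H_1(\Sigma)$.

\begin{prop}\label{prop:top}
The total degree of $P_L^{\mathrm{top}}$ is $\frac12(b_1(\Sigma)+l-1)$, and
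\[P_L^{\mathrm{top}}\doteq\prod_{B}\rho\bigl(\tau(\Sigma_B)\bigr)\neq0,\]
where $B$ runs over the blocks of $S$ and $H^1(\Sigma)=\bigoplus_BH^1(B)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:seifert}(b) the diagram is homogeneous, so $\Sigma$ is an iterated Murasugi sum of the surfaces $\Sigma_B$ \cite{Cromwell}. By Lemmas \ref{lem:mur} and \ref{lem:special}(a), we have $\tau(\Sigma)\doteq\prod_B\tau(\Sigma_B)$, and the Seifert matrix is nonsingular.

Put $b=b_1(\Sigma)$. The link group is an HNN extension of the free group $\pi_1(X)$ of rank $b$, and we may take the stable letter to be a meridian of $L_1$. Delete the column of that letter from the Fox matrix. What remains is $t_1J_+-J_-$, where $J_\pm$ are the Jacobians of the two push-off maps. Its determinant is $(t_1-1)\Delta_L$ if $l>1$, and $\Delta_L$ if $l=1$, up to a unit.

The map $H_1(X)\to H_1(S^3\setminus L)=\Z^l$ is $\rho$, and its image has total degree zero. Both $\det J_+\doteq\rho(\tau(\Sigma))$ and $\det J_-$ are nonzero, because the Seifert matrix is nonsingular. So the extreme parts of $\det(t_1J_+-J_-)$ are $t_1^b\det J_+$ and $\pm\det J_-$. Multiplying by $(t_2-1)\cdots(t_l-1)$ gives $P_L$ up to a unit. Thus the total degrees in $P_L$ span an interval of length $b+l-1$, and this interval is symmetric about zero.
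\end{proof}

\section{The Chain Complex}\label{sec:chain}

We use the full link Floer complex $\CFL(L)$ of an oriented link; see \cite{OSLinks}, and \cite{BLZ} for this form of it. It is a finitely generated free complex over $\F[\cU_1,\cV_1,\dots,\cU_l,\cV_l]$. It has a Maslov grading, and an Alexander grading with values in
\[\mathbb{H}(L)=\Z^l+\boldsymbol{\ell},\qquad \ell_i=\tfrac12\lk(L_i,L\setminus L_i).\]
The variable $\cU_i$ has degrees $(-2,-\e_i)$, and $\cV_i$ has degrees $(0,\e_i)$. Setting all $\cV_i$ to zero gives $HFL^-(L)$, and setting all the variables to zero gives $\HFLh(L)$. Up to homotopy equivalence, $\CFL(L)$ is freely generated by $\HFLh(L)$. The products $\cU_i\cV_i$ are chain homotopic, and we write $U$ for their common action on homology.

Let $A^-_{\s}$ be the summand of $\CFL(L)$ in Alexander grading $\s$. Then $L$ is an $L$-space link if and only if $H_*(A^-_{\s})\cong\F[U]$ for every $\s$, and every sublink of an $L$-space link is an $L$-space link \cite[Proposition 1.11 and Lemma 1.10]{Liu}. For an $L$-space link, let $-2H(\s)$ be the top degree of $H_*(A^-_{\s})$. The function $H$ is nonnegative and additive under split union, and it satisfies
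\[H(\s-\e_i)-H(\s)\in\{0,1\},\qquad H(-\s)=H(\s)+|\s|;\]
see \cite[Section 3]{BG}. The maps $\cU_i$ and $\cV_i$ are injective on homology, since their composite is $U$.

\begin{thm}[{\cite[Theorem 1.3]{OSLinks}; \cite{OSAlt} for knots}]\label{thm:thin}
Let $L$ have a connected alternating diagram. Then $\HFLh(L,\s)$ is supported in Maslov grading $|\s|+\frac12(\sigma(L)-l+1)$, and its dimension is the absolute value of the coefficient of $t^{\s}$ in $P_L$.
\end{thm}

The next lemma is read off from the cube of complexes used by Gorsky and N\'emethi \cite{GNLat} and by Dawra \cite{Dawra}. The cube may have higher differentials, but they do not affect the bound.

\begin{lem}\label{lem:maslov}
Let $L$ be an $L$-space link and $\s\in\mathbb{H}(L)$. Then $HFL^-_d(L,\s)=0$ for $d\geq l$, and $\dim HFL^-_{l-1}(L,\s)\leq1$.
\end{lem}
\begin{proof}
For $I\subset\{1,\dots,l\}$ put $\e_I=\sum_{i\in I}\e_i$. The Koszul complex on $\cV_1,\dots,\cV_l$ gives a spectral sequence converging to $HFL^-(L,\s)$, with
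\[E_1=\bigoplus_I H_*(A^-_{\s-\e_I})\]
and with $d_1$ induced by the $\cV_i$. The summand $I$ is shifted up by $|I|$, so its top degree is $|I|-2H(\s-\e_I)$.

If $H$ vanishes at $\s-(1,\dots,1)$, then it vanishes on the whole cube. All edge maps are then isomorphisms, and $E_2=0$.

Otherwise $E_1$ vanishes in degrees $\geq l$. In degree $l-1$ it has one generator $x_i$ for each $i$ such that $H(\s-\e_I)=0$ when $I$ is the complement of $\{i\}$. This settles the case $l=1$. For $l>1$ we have $d_1x_i=\sum_{j\neq i}y_{ij}$, where $y_{ij}=y_{ji}$ is the top generator for the complement of $\{i,j\}$. So $\sum a_ix_i$ is a cycle only if all the $a_i$ are equal, where $a_i=0$ for absent generators. Hence $E_2$ has dimension at most one in degree $l-1$.
\end{proof}

\begin{prop}\label{prop:key}
Suppose that $G$ is connected and that $L=L(G)$ is an $L$-space link. Then for every orientation,
\[\rk(E^-)\leq l-1.\]
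If equality holds, then every nonzero coefficient of $P_L^{\mathrm{top}}$ is $\pm1$.
\end{prop}
\begin{proof}
Let $at^{\s}$ be a nonzero term of $P_L^{\mathrm{top}}$. By Theorem \ref{thm:thin}, $\HFLh(L,\s')=0$ whenever $|\s'|>|\s|$, and therefore $HFL^-(L,\s)\cong\HFLh(L,\s)$. This group has dimension $|a|$. By Proposition \ref{prop:top} and Lemma \ref{lem:seifert}(a), it lies in Maslov grading
\[\frac{b_1(\Sigma)+l-1}{2}+\frac{\sigma(L)-l+1}{2}=\rk(E^-).\]
Now apply Lemma \ref{lem:maslov}.
\end{proof}

The rest of this section is needed only for composite links. Fix a component $K$ of $L$, with variables $\cU,\cV$, and put $R=\F[\cU,\cV]$. A \textbf{slice} of $L$ along $K$ is the summand $\cC$ of $\CFL(L)$ obtained by fixing the Alexander gradings of all the other components. It is a free complex over $R$. The homology of $\cC/(\cU,\cV)$ is finitely generated over the ring generated by the products $\cU_j\cV_j$, and these act on it by zero. So it is finite dimensional, and $\cC$ is homotopy equivalent to a free complex whose rank is this dimension.

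\begin{defn}
The component $K$ is \textbf{simple} in $L$ if every slice along $K$ is homotopy equivalent to $R$, up to a grading shift.
\end{defn}

A link with a simple component is an $L$-space link.

\begin{lem}\label{lem:sum}
Let $L$ be the connected sum of $L'$ and $L''$ along components $K'$ and $K''$. Then $L$ is an $L$-space link if and only if both $L'$ and $L''$ are $L$-space links and at least one of $K'$, $K''$ is simple.
\end{lem}
\begin{proof}
By the K\"unneth formula \cite[Theorem 11.1]{OSLinks}, the slices of $L$ along $K'\#K''$ are the products $\cC=\cC'\otimes_R\cC''$ of slices of $L'$ and $L''$. If $K'$ is simple, they are shifts of the slices of $L''$, so $L$ is an $L$-space link exactly when $L''$ is. The same holds with the roles exchanged. It remains to show that if $L$ is an $L$-space link, then $K'$ or $K''$ is simple.

In that case $H_*(\cC)$ is a finitely generated torsion-free $R$-module of rank one, supported in even Maslov gradings. Hence $H_*(\cC/\cV)=H_*(\cC)/\cV H_*(\cC)$ has rank one over $\F[\cU]$ and is also supported in even gradings. By the K\"unneth theorem over $\F[\cU]$, the modules $H_*(\cC'/\cV)$ and $H_*(\cC''/\cV)$ have rank one. They cannot both have torsion, because the tensor product and the Tor group of two cyclic torsion summands would contribute classes of opposite parity. So one of them is $\F[\cU]$, and the corresponding slice is homotopy equivalent to $R$. If some slice of $L'$ is not equivalent to $R$, it follows that every slice of $L''$ is.
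\end{proof}

\begin{lem}\label{lem:hopf}
Joining two $L$-space links by a Hopf clasp gives an $L$-space link.
\end{lem}
\begin{proof}
Suppose that $K$ is a component of an $L$-space link whose complex has free generators only in the Alexander gradings $s_K=\pm\frac12$. We claim that $K$ is simple. On a slice $\cC$, the map $\cV$ is an isomorphism out of each grading $s_K\geq\frac12$, and $\cU$ is an isomorphism out of each grading $s_K\leq-\frac12$. Between the two copies of $\F[U]$ in gradings $\pm\frac12$, the maps $\cU$ and $\cV$ have composite $U$, so one of them is an isomorphism. Thus $H_*(\cC)$ is free of rank one, which proves the claim.

In particular, both components of the Hopf link are simple. If $L'$ is an $L$-space link, then so is $L'\#\mathrm{Hopf}$, by Lemma \ref{lem:sum}. Its new component is simple, by the claim and the K\"unneth formula. Apply Lemma \ref{lem:sum} once more.
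\end{proof}

For an $L$-space link define
\[\delta_L(\s)=-2H(\s)-|\s|,\]
so that $\delta_L(-\s)=\delta_L(\s)$. This is the Maslov grading minus the total Alexander grading of the top class of $H_*(A^-_{\s})$. Each variable $\cU_i$ or $\cV_i$ lowers that difference by one, which has two consequences. First, if $K$ is simple, then on each line parallel to $\e_K$ the function $\delta_L$ has the form $a-|s_K-b|$. In particular, \emph{it attains its maximum on that line only once}. Second, if $L=L(G)$ with $G$ connected, then Theorem \ref{thm:thin} and \eqref{eq:sig} give
\begin{equation}\label{eq:delta}
\delta_L(\s)\leq\tfrac12\bigl(r(G)-c_+\bigr)\quad\text{for all }\s.
\end{equation}

\begin{lem}\label{lem:change}
Let $L$ and $L'$ be $L$-space links, where $L'$ is obtained from $L$ by changing a crossing of sign $\varepsilon$ between distinct components $L_i$ and $L_j$. Put $\vv=\e_i+\varepsilon\e_j$. Then for all $\s\in\mathbb{H}(L')$,
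\[\delta_L\bigl(\s\pm\tfrac12\vv\bigr)\geq\delta_{L'}(\s)-\tfrac12(1+\varepsilon).\]
\end{lem}
\begin{proof}
Put $J(\mathbf{m})=H(\mathbf{m}+\boldsymbol{\ell})$. Let $J_+$ and $J_-$ be these functions for the links in which the crossing is positive and negative. Borodzik and Gorsky \cite[Theorem 6.20]{BG} prove that
\[J_+(\mathbf{m})\leq J_-(\mathbf{m})\leq J_+(\mathbf{m}-\e_i).\]
We have $\boldsymbol{\ell}(L)-\boldsymbol{\ell}(L')=\frac{\varepsilon}{2}(\e_i+\e_j)$. So the first inequality when $\varepsilon=1$, and the second when $\varepsilon=-1$, say that $H_L(\s+\frac12\vv)\leq H_{L'}(\s)$. This is the claim for $+\frac12\vv$. The other sign follows from the symmetry of $\delta$.
\end{proof}

\section{Proof of the main Theorems}\label{sec:proof}

We begin with sufficiency. The inductive step is the one used for chainmail links in \cite[Section 3]{Agol}.

\begin{prop}\label{prop:suff}
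If $G$ is any plane graph with $r(G)\leq1$, then $L(G)$ is an $L$-space link.
\end{prop}
\begin{proof}
We induct on the number of edges. We may assume that $G$ is loopless and twist-reduced.

Suppose first that no bigon face lies between distinct components. By Lemma \ref{lem:odd} and Remark \ref{rem:comp}, $L(G)$ is then an unlink, or the split union of a possibly empty unlink with $T(2,2k+1)$ or with the Borromean rings. These are $L$-space links \cite[Sections 1 and 3]{Liu}.

Otherwise, let edges $e,f$ bound a bigon between distinct components $L_i$ and $L_j$ of $L=L(G)$. Let $L'$ be the link of $G-\{e,f\}$, and let $L''$ be the link of $(G-f)/e$. The first graph has the same $n$ and $l$ as $G$, and for the second both numbers drop by one. So $L'$ and $L''$ are $L$-space links by induction.

Let $C$ be a small circle around the two strands of $L'$ at the former bigon, and let $\mathbf{w}=\pm\e_i\pm\e_j$ be its vector of linking numbers with $L'$. Frame $L'$ with linking matrix $Q$, and let $Y_x$ be the result of surgery on $L'$ together with $x$-surgery on $C$. Then $Y_\infty$ is a surgery on $L'$. Blowing down $C$ inserts a right-handed full twist, so $Y_{-1}$ is the surgery on $L$ with linking matrix $Q+\mathbf{w}\mathbf{w}^T$. In $Y_0$, slide $L_i$ over $L_j$ so that it misses the disk bounded by $C$, and then cancel $L_j$ against $C$. This shows that $Y_0$ is a surgery on $L''$, with coefficient $Q_{ii}+Q_{jj}\pm2Q_{ij}$ on the merged component.

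When the diagonal entries of $Q$ are large, $Y_\infty$ and $Y_0$ are therefore $L$-spaces. Moreover $Q$ is positive definite, so
\[|H_1(Y_{-1})|=\det Q+\mathbf{w}^T\operatorname{adj}(Q)\,\mathbf{w}=|H_1(Y_\infty)|+|H_1(Y_0)|.\]
By the surgery exact triangle \cite[Proposition 2.1]{OSLens}, $Y_{-1}$ is an $L$-space. Every sufficiently large surgery on $L$ arises in this way.
\end{proof}

\begin{prop}\label{prop:nec}
If $G$ is $2$-connected and $L=L(G)$ is an $L$-space link, then $r(G)\leq1$.
\end{prop}
\begin{proof}
\emph{Step 1: every even circuit $C$ of $\Gamma$ lies in $Z(G)$.}
Choose $e\in C$, and extend $C-e$ to a spanning tree $T$ of $\Gamma$. Orient $L$ so that $T\subset E^-$. Since $C$ is even in every orientation, $e$ is negative as well. By Proposition \ref{prop:key}, the $l$ negative edges of $T\cup\{e\}$ contain a circuit of $G$. By Lemma \ref{lem:cycles}(a) this circuit is a nonzero element of $Z(\Gamma)$ contained in $T\cup\{e\}$. So it is $C$.

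\medskip
From now on, fix one spanning tree $T$ of $\Gamma$ and an orientation with $T\subset E^-$. By Lemma \ref{lem:cycles}(c) and Proposition \ref{prop:key}, we have $\rk(E^-)=l-1$. Hence $G'$ has $r(G)+1$ vertices, and the nonzero coefficients of $P_L^{\mathrm{top}}$ are $\pm1$.

\medskip
\emph{Step 2: any two positive edges $e,f$ in the same block $\Lambda$ of $\Gamma$ are parallel in $G'$.}
Their fundamental circuits with respect to $T$ lie in $\Lambda$. The sum of these two circuits has $e$ and $f$ as its only positive edges, so it is even. By Lemma \ref{lem:even} and Step 1, it lies in $Z(G)$. Contracting $E^-$ gives $\{e,f\}\in Z(G')$. Since $G'$ has no loops, $e$ and $f$ are parallel.

\medskip
\emph{Step 3: every circuit of $G'$ has length two.}
Let $B$ be a block of $G'$. By Lemma \ref{lem:seifert}(b) we may regard it as a positive block of $S$. View each class $[L_i]\in H_1(\Sigma)=H_1(S)$ as an integral $1$-cycle in $S$. We claim that its restriction to $B$ is a sum of $2$-cycles.

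The two strands at a crossing traverse the corresponding edge of $S$ in opposite directions. So for any set $I$ of components, the cycle $\sum_{j\in I}[L_j]$ is supported on the edges of $\Gamma$ that leave $I$. Let $\Lambda$ be a block of $\Gamma$ that contains the vertex $i$ and is not a loop. Take $I$ to be the set of vertices that can be reached from $i$ without using an edge of $\Lambda$. The edges that leave $I$ are exactly the edges of $\Lambda$ at $i$. Hence $\sum_{j\in I}[L_j]$ is the restriction of $[L_i]$ to the edges of $\Lambda$, and this restriction is a cycle of $S$.

Restricting further to the block $B$ gives a cycle of $B$, supported on edges common to $B$ and $\Lambda$. These edges are mutually parallel by Step 2, so this cycle is a sum of $2$-cycles. Summing over $\Lambda$ proves the claim.

By the claim and Lemma \ref{lem:special}(b), the map $\rho$ sends all monomials of $\tau(\Sigma_B)$ to the same monomial. Thus $\rho(\tau(\Sigma_B))\doteq N(B)$. By Proposition \ref{prop:top}, $N(B)$ divides every coefficient of $P_L^{\mathrm{top}}$, so $N(B)=1$. Step 3 now follows from Lemma \ref{lem:special}(a).

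\medskip
\emph{Step 4: conclusion.}
Suppose that $r(G)\geq2$. Then $G'$ is connected and has at least three vertices, so it has two edges $e$ and $f$ that are not parallel. Since $G$ is $2$-connected, some circuit $C$ of $G$ contains both.

Let $E_1$ be the union of the edge sets of those blocks of $\Gamma$ that meet the parallel class of $e$ in $G'$. By Step 2, the positive edges of $E_1$ are exactly this parallel class. Put $C_1=C\cap E_1$. It contains $e$ but not $f$. It lies in $Z(\Gamma)$, because $C$ does and $Z(\Gamma)$ is the direct sum of the cycle spaces of the blocks.

The positive edges of $C$ form an element of $Z(G')$. By Step 3, such an element meets each parallel class in an even number of edges. So the positive edges of $C_1$ also form an element of $Z(G')$. Lift it to an element $C_2\in Z(G)$ with the same positive edges. Then $C_1+C_2\in Z(\Gamma)$ has only negative edges. It is therefore a sum of even circuits of $\Gamma$, and lies in $Z(G)$ by Step 1. Hence $C_1\in Z(G)$. This is impossible, because $C_1$ is a nonempty proper subset of the circuit $C$.
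\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
The graph $G$ is $2$-connected. Propositions \ref{prop:suff} and \ref{prop:nec} show that (1) and (2) are equivalent, and Lemma \ref{lem:odd} shows that (2) and (3) are equivalent.
\end{proof}

For composite links we need one more lemma.

\begin{lem}\label{lem:notsimple}
Let $G$ be connected, without loops, bridges or clasps, and with $r(G)=1$. Then no component $K$ of $L(G)$ is simple.
\end{lem}
\begin{proof}
Flypes preserve the hypotheses, so we may assume that $G$ is twist-reduced. Let $W$ be the set of vertices that are not isolated in $\Godd$. Group the edges of each parallel class into consecutive pairs, leaving one edge over in each odd class. There is one exception: if $W=\{u,v\}$, we leave unpaired all $2k+1$ edges between $u$ and $v$. Let $G_0$ be the spanning subgraph of unpaired edges. Then $L(G_0)$ is the split union of an unlink with $T(2,2k+1)$ or with the Borromean rings.

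Fix an orientation. By Remark \ref{rem:comp}, each pair $p$ consists of two crossings of the same sign $\varepsilon$ between distinct components $L_i$ and $L_j$. Put $\vv_p=\e_i+\varepsilon\e_j$. Changing one of the two crossings cancels the pair. All the graphs obtained by deleting pairs have $r=1$, so they give $L$-space links. For each such graph, let $M$ be the set of $\s$ with $\delta(\s)\geq\frac12(1-c_+)$. Repeated use of Lemma \ref{lem:change} gives
\[M(G)\supset M(G_0)+\sum_p\bigl\{\pm\tfrac12\vv_p\bigr\}.\]
By \eqref{eq:delta}, the points of $M(G)$ are global maxima of $\delta_{L(G)}$. So $K$ is not simple if two of them differ by $2\e_K$. It is therefore enough to write
\begin{equation}\label{eq:goal}
2\e_K=(\s-\s')+\sum_pa_p\vv_p,\qquad \s,\s'\in M(G_0),\quad a_p\in\{0,\pm1\}.
\end{equation}

We first find some points of $M(G_0)$. In the $K_2$ case let $L_1$ be the central component. Then $c_+(G_0)=2k+1$, and the $H$-function of $T(2,2k+1)$ shows that $M(G_0)$ contains $k\e_1$, and also $(k-2)\e_1$ if $k\geq1$. In the $K_4$ case $c_+(G_0)=3$. The group $\HFLh$ of the Borromean rings is supported in $|s_i|\leq1$. So for central $i$, the value $H(\e_i)$ equals the value at the origin for the two component unlink, which is zero. Thus $\pm\e_i\in M(G_0)$.

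Next, let $G_1$ be the graph with the vertices of $G$ and with one signed edge for each pair. Consider a path in $G_1$, with no interior vertex in $W$ if we are in the $K_4$ case. It runs from a component $L_i$ to a component $L_j$. If it has $m$ positive edges, then a suitable signed sum of its vectors $\vv_p$ telescopes to
\begin{equation}\label{eq:path}
\e_i-(-1)^m\e_j.
\end{equation}
Since $G$ is connected and has no clasp, at least two edges of $G_1$ leave any nonempty set of vertices disjoint from $W$.

Suppose that we are in the $K_4$ case, or that $k\geq1$. Then every vector $\pm\e_i\pm\e_j$ with $i,j$ central, including the case $i=j$, is a difference of two points of $M(G_0)$. This gives \eqref{eq:goal} if $K$ is central. Otherwise $K$ corresponds to a vertex outside $W$, and Menger's theorem gives two edge-disjoint paths in $G_1$ from it to $W$. Stop them when they first reach $W$. By \eqref{eq:path} they contribute $2\e_K\pm\e_i\pm\e_j$ with $i,j$ central, and \eqref{eq:goal} follows.

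Finally, suppose that $W=\{u,v\}$ and $k=0$. The edge $uv$ is not a bridge, so at least one edge of $G_1$ leaves any set of vertices that separates $u$ from $v$. The edge $uv$ is positive, so by Lemma \ref{lem:cycles}(a) every walk from $u$ to $v$ in $G_1$ has an odd number of positive edges. If $K=L_1$, a path from $u$ to $v$ contributes $2\e_1$. Otherwise, the two cut conditions and Menger's theorem give edge-disjoint paths from the vertex of $K$ to $u$ and to $v$. Their numbers of positive edges have opposite parity, so together they contribute $(\e_K+\e_1)+(\e_K-\e_1)=2\e_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Since $G$ is twist-reduced, each clasp bounds a bigon face. So the links $L(G_j)$ are sublinks of $L(G)$, and $L(G)$ is assembled from them by Hopf clasps, in the pattern of a forest, and by split unions. If $r(G_j)\leq1$ for all $j$, then $L(G)$ is an $L$-space link by Proposition \ref{prop:suff} and Lemma \ref{lem:hopf}.

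Conversely, if $L(G)$ is an $L$-space link, then so is each $L(G_j)$. It is therefore enough to prove the following statement: if $G$ is connected and has no loops, bridges or clasps, and $L(G)$ is an $L$-space link, then $r(G)\leq1$.

We induct on the number of edges. A single vertex has $r=0$, and the $2$-connected case is Proposition \ref{prop:nec}. Otherwise there is a circle in $S^2$ that meets $G$ only at a cut vertex and splits it into two smaller graphs $G^{(1)}$ and $G^{(2)}$, again without loops, bridges or clasps. Then
\[L(G)=L(G^{(1)})\,\#\,L(G^{(2)}),\qquad r(G)=r(G^{(1)})+r(G^{(2)}).\]
By Lemma \ref{lem:sum}, both summands are $L$-space links and one of them has a simple component. By induction both have $r\leq1$. By Lemma \ref{lem:notsimple}, the one with a simple component has $r=0$. Hence $r(G)\leq1$.
\end{proof}

\section{Applications}\label{sec:app}

For a knot, Theorem \ref{thm:prime} allows only two vertices, which gives the torus knots $T(2,2k+1)$ of \cite{OSLens}. For two components the list is almost as short.

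\begin{cor}\label{cor:two}
The prime alternating $L$-space links with two components are the torus links $T(2,2a)$ and the pretzel links whose three columns have $2a$, $2b$ and $2c+1$ right-handed half twists, where $a,b\geq1$ and $c\geq0$.
\end{cor}
\begin{proof}
Take a reduced, twist-reduced diagram. By Theorem \ref{thm:prime}, either $G$ has two vertices and an even number of edges, or it has three vertices and exactly one odd parallel class. In the second case $G$ is a triangle with multiplicities $2a$, $2b$ and $2c+1$, because it is $2$-connected.
\end{proof}

One component of this pretzel link is $T(2,2c+1)$, so the link is $2$-bridge only when $c=0$. It is then $b(qk-1,-k)$ with $q=2a+1$ and $k=2b+1$. This recovers Dawra's classification of $2$-bridge $L$-space links \cite{Dawra}.

\begin{proof}[Proof of Corollary \ref{cor:fibered}]
For knots this is \cite{Ni}, so let $l>1$. Write $L=L(G)$ with $G$ connected, and orient $L$ so that a spanning tree of $\Gamma$ is negative. By Lemma \ref{lem:cycles}(c) and Proposition \ref{prop:key}, the nonzero coefficients of $P_L^{\mathrm{top}}$ are $\pm1$. Let $\s$ be a vertex of the Newton polytope of $P_L^{\mathrm{top}}$. By Theorem \ref{thm:thin}, $\s$ is a vertex of the convex hull of the support of $\HFLh(L)$, and $\dim\HFLh(L,\s)=1$. A vertex of rank one is dual to a fibered face of the Thurston norm ball. This is Ni's theorem \cite{Ni} combined with the cabling argument of \cite{OSNorm}; see also \cite[Theorem 2.14]{PS}.
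\end{proof}

\begin{rem}
The choice of orientation in this proof matters. Let $G$ be a $4$-cycle with every edge doubled, so that $L(G)$ is an $L$-space link, and orient it so that all crossings are positive. Then $S=G$, each $[L_i]$ is a sum of $2$-cycles, and $N(S)=2$. So $P_L^{\mathrm{top}}$ is twice a monomial, and $\HFLh(L)$ has rank two at a vertex of its polytope.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Agol} I.~Agol, \emph{Chainmail links and $L$-spaces}, arXiv:2306.10918.
\bibitem{BG} M.~Borodzik and E.~Gorsky, \emph{Immersed concordances of links and Heegaard Floer homology}, Indiana Univ. Math. J. 67 (2018); arXiv:1601.07507.
\bibitem{BLZ} M.~Borodzik, B.~Liu and I.~Zemke, \emph{Lattice homology, formality, and plumbed $L$-space links}, arXiv:2210.15792.
\bibitem{CZZ} D.~Chen, I.~Zemke and H.~Zhou, \emph{$L$-space satellite operators and knot Floer homology}, arXiv:2412.05755.
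\bibitem{Cromwell} P.~Cromwell, \emph{Homogeneous links}, J. London Math. Soc. (2) 39 (1989).
\bibitem{Dawra} N.~Dawra, \emph{On the link Floer homology of $L$-space links}, arXiv:1505.01100.
\bibitem{FJR} S.~Friedl, A.~Juh\'asz and J.~Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. 4 (2011).
\bibitem{GR} C.~Godsil and G.~Royle, \emph{Algebraic Graph Theory}, Graduate Texts in Mathematics 207, Springer, 2001.
\bibitem{GNLat} E.~Gorsky and A.~N\'emethi, \emph{Lattice and Heegaard Floer homologies of algebraic links}, Int. Math. Res. Not. (2015).
\bibitem{GNAlg} E.~Gorsky and A.~N\'emethi, \emph{Links of plane curve singularities are $L$-space links}, Algebr. Geom. Topol. 16 (2016).
\bibitem{HSZ} K.~Hendricks, M.~Stoffregen and I.~Zemke, \emph{Link Floer homology, nonformality, and the Borromean rings}, arXiv:2608.25295.
\bibitem{Juhasz} A.~Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. 12 (2008).
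\bibitem{JKR} A.~Juh\'asz, T.~K\'alm\'an and J.~Rasmussen, \emph{Sutured Floer homology and hypergraphs}, Math. Res. Lett. 19 (2012).
\bibitem{Liu} Y.~Liu, \emph{$L$-space surgeries on links}, Quantum Topol. 8 (2017); arXiv:1409.0075.
\bibitem{LN} Q.~Lyu and Z.~Nie, \emph{$L$-space surgeries on $(1,1)$-knots in $S^1\times S^2$}, arXiv:2608.30925.
\bibitem{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.
\bibitem{Menasco} W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984).
\bibitem{MS} K.~Murasugi and A.~Stoimenow, \emph{The Alexander polynomial of planar even valence graphs}, Adv. in Appl. Math. 31 (2003).
\bibitem{Ni} Y.~Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math. 170 (2007).
\bibitem{OSAlt} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. 7 (2003).
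\bibitem{OSLens} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).
\bibitem{OSLinks} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008).
\bibitem{OSNorm} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Link Floer homology and the Thurston norm}, J. Amer. Math. Soc. 21 (2008).
\bibitem{PS} D.~Passaro and L.~San Mart\'in Su\'arez, \emph{Quantum invariants indexed by fibered faces of the Thurston polytope}, arXiv:2609.12311.
\bibitem{SZ} D.~Santoro and H.~Zhou, \emph{On $L$-space surgeries on two-bridge links}, arXiv:2606.27145.
\bibitem{Traczyk} P.~Traczyk, \emph{A combinatorial formula for the signature of alternating diagrams}, Fund. Math. 184 (2004).
\end{thebibliography}
\end{document}
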